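# Markov Automata with Timed Automata Objectives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Markov automata are controlled stochastic systems in continuous time, and deterministic timed automata (DTAs) specify requirements on their runs. Known algorithms for the optimal probability of meeting such a requirement need a single clock, a bounded horizon or the absence of non-determinism, or they answer qualitative questions only. We settle the general case. The maximal acceptance probability cannot be approximated: for every $\varepsilon>0$, it is undecidable whether it equals 1 or is at most $\varepsilon$. This holds for one fixed Markov automaton with two states and for DTAs with a fixed number of clocks. Hence the value-1 problem is undecidable, and near-optimal finite-state schedulers exist but cannot be computed. The minimal acceptance probability, in contrast, can be approximated for any number of clocks. Both results rest on replacing an arbitrary timed scheduler by its conditional expectation given part of the timing information.

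## 1 Introduction

Markov automata (MAs) [1] describe systems in which instantaneous decisions alternate with exponentially distributed delays. They include continuous-time Markov chains (CTMCs) and decision processes (CTMDPs). Requirements with several overlapping deadlines are conveniently written as deterministic timed automata (DTAs) [2]. The basic quantitative question is how likely a scheduler can make it that the DTA accepts. For CTMCs, this probability can be approximated for any number of clocks [3,4,5]. With non-determinism, answers are known for almost-sure acceptance [6], for a bounded horizon [7], and for one clock [7,8,9]. The general case has remained open. In particular, Brázdil *et al.* [6] left open in 2010 whether $\varepsilon$-optimal strategies can be handled algorithmically.

Consider a controller that observes the delays of a process and may abort an attempt at no cost. It can wait for very unlikely timings, provided that they improve the odds of success against failure. Its optimal performance is thus a ratio of two probabilities that may both be arbitrarily small. Approximating each of them says nothing about the ratio.

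This paper shows that the obstacle cannot be overcome. Our MA is a Poisson process in which the scheduler labels each event *go* or *quit*. For this MA and DTAs with 50 clocks, no algorithm separates maximal acceptance probability 1 from probability at most $\varepsilon$. This answers the question of [6] negatively, already for one player and exponential delays. It also shows that the decidability of the value-1 problem for one clock [9] does not extend to many clocks. On the positive side, we approximate the minimal acceptance probability for all MAs and DTAs.

Our starting point is the work of Quatmann, Junges and Katoen [10] on MAs with multiple objectives. They turn a scheduler that exploits sojourn times into a scheduler of a simpler model by averaging it over the information that the simpler model omits. The translation does not depend on the objective, so it preserves several objectives at once. They omit all sojourn times, or round them. We instead keep a few sojourn times exactly and average over the others. This turns the MA into an optimal stopping problem with the same achievable pairs of success and failure probability. Its solution is governed by monomials in the retained sojourn times, and the *exponents* of these monomials obey a linear recurrence that can simulate matrix products. The positive result uses rounding, as in [10]. Complete proofs are in the appendix.

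*Related work.* Brázdil *et al.* [6] decide almost-sure acceptance in two-player stochastic real-time games, and observe that the value can be 1 without being attained. Bertrand, Brihaye and Genest [9] decide the value-1 problem for one-clock decision stochastic timed automata. Time-bounded versions are studied in [7,11]. Undecidability is known for *exact* thresholds in stochastic timed games [12,13], where players also choose delays. Those reductions give no gap and do not exclude approximation.

Some of our tools are borrowed. Amplifying small advantages by restarting is familiar from probabilistic word automata [14,15]. There the controller is blind, whereas ours sees everything. Encoding Post's correspondence problem by matrices is classical [16,17]. Digitization of MAs for single objectives is developed in [18]. Our two-sided approximation scheme follows the decisiveness approach for countable models [19,20].

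## 2 Preliminaries

*Notations.* We write $x^+=\max(x,0)$ and $\rho=1-e^{-1}$. A real number can be *approximated* if an algorithm, given the input and a rational $\eta>0$, returns it up to error $\eta$.

### 2.1 Models

**Definition 1 (Markov automaton).** An MA $\mathcal M$ has a finite set of states, one of them initial. Each state is *probabilistic* or *Markovian*. A probabilistic state has a non-empty finite set of actions, each with a distribution over successor states. A Markovian state has a rate $E(s)>0$ and one such distribution. All numbers are rational.

Actions take no time. A Markovian state $s$ is left after a sojourn time that is exponentially distributed with rate $E(s)$. A *path* records states, actions and sojourn times. A *scheduler* $\sigma$ measurably maps each finite path ending in a probabilistic state to a distribution over its actions. It induces a probability measure $\Pr_\sigma$ on infinite paths. As usual, MAs are *non-Zeno*: under every scheduler, almost surely infinitely many Markovian transitions are taken.

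**Definition 2 (Poisson automaton).** The MA $\mathcal P$ has a Markovian initial state of rate 1 that leads to a probabilistic state. There, the actions *go* and *quit* both lead back.

We call the moments at which $\mathcal P$ takes an action *ticks*. Under every scheduler, they form a Poisson process of rate 1.

### 2.2 Objectives

**Definition 3 (Deterministic timed automaton).** A DTA $\mathcal A$ has finitely many locations, an initial location, absorbing *accepting* locations, and finitely many clocks, all initially 0. An edge carries an action, a guard and a set of clocks to reset. Guards are Boolean combinations of comparisons of a clock with a natural number. For every location, action and clock valuation, exactly one edge is enabled.

The DTA reads the actions of a path at the times at which they occur. Let $\mathit{Acc}$ be the set of paths on which it reaches an accepting location, and put
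$$\mathrm{val}^{\max}(\mathcal M,\mathcal A)=\sup_\sigma \Pr\nolimits_\sigma(\mathit{Acc}),\qquad \mathrm{val}^{\min}(\mathcal M,\mathcal A)=\inf_\sigma \Pr\nolimits_\sigma(\mathit{Acc}).$$

## 3 Model Checking against Timed Automata

A DTA cannot read off a sojourn time. It can, however, store one as the difference of two clocks and later turn it into a probability.

*Example 1.* Consider $\mathcal P$ and a DTA with clocks $x,y$. Suppose the first tick occurs at time $t<1$ and is labeled *go*. Then the DTA resets $y$. A later tick satisfies $x>c\wedge y<c$ iff it lies in the window $(c,c+t)$. This window contains a tick with probability $p=1-e^{-t}$.

Let the DTA watch the windows for $c=2$ and $c=4$. It accepts if only the first contains a tick, and it rejects for good if both do. In all other cases it starts afresh. An attempt thus succeeds with probability $p(1-p)$ and fails with probability $p^2$. A scheduler that plays *go* only if $p<\eta$ achieves acceptance probability at least $1-\eta$. Hence $\mathrm{val}^{\max}=1$, although no scheduler attains this value.

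The value in this example, which resembles those in [6,9], is decided by comparing the exponents 1 and 2. Several stored sojourn times lead to more intricate comparisons.

*Problem statement.* Given an MA and a DTA, approximate $\mathrm{val}^{\max}$ and $\mathrm{val}^{\min}$, decide whether $\mathrm{val}^{\max}=1$, and construct near-optimal schedulers.

## 4 Analysis of Markov Automata with Timed Automata Objectives

The two directions of optimization behave differently:

- The maximum cannot be approximated, and the value-1 problem is undecidable (Theorem 1).
- The minimum can be approximated, and the maximum is a computable limit from below (Theorem 2).
- Near-optimal finite-state schedulers for the maximum cannot be computed (Corollary 2).

### 4.1 Maximal Acceptance Probabilities

**Theorem 1.** *Given an instance of Post's correspondence problem (PCP) and a rational $\varepsilon>0$, one can construct a DTA $\mathcal A$ with 50 clocks such that $\mathrm{val}^{\max}(\mathcal P,\mathcal A)=1$ if the instance has a solution, and $\mathrm{val}^{\max}(\mathcal P,\mathcal A)\le\varepsilon$ otherwise.*

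As PCP is undecidable [21], no algorithm approximates $\mathrm{val}^{\max}$ up to any fixed error below $1/2$. The proof passes through the following generalization of Example 1.

**Definition 4 (Stopping game).** A stopping game consists of

- a finite set of *labels* with a start label, and for each label a list of distinct successors;
- integers $d,\beta\ge1$ and a *memory* $k\ge0$;
- natural numbers $N_0(\gamma),\dots,N_k(\gamma)$ for each label $\gamma$.

A label without successors is *final*. A *label path* $\gamma_1\dots\gamma_j$ begins with the start label and follows successors. It is *complete* if $\gamma_j$ is final. Along a label path, put $N_{h,i}=N_{i-h}(\gamma_h)$ if $0\le i-h\le k$, and $N_{h,i}=0$ otherwise. For numbers $p_1,\dots,p_j\in(0,\rho)$, let
$$\Phi_j=\prod_{h\le j}p_h^{\,N_{h,j}} .$$

A *rule* $g$ measurably assigns a probability to each *history* $(\gamma_1\dots\gamma_j;p_1\dots p_j)$. A *round* under $g$ proceeds in steps $j=1,2,\dots$ and ends *won*, *lost* or *void*. Step $j$ is as follows.

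1. With probability $1-\rho$ the round is void. Otherwise $p_j$ is drawn uniformly from $(0,\rho)$.
2. The player goes on with the probability given by $g$. Otherwise the round is void.
3. The round is lost with probability $\rho\,p_j^d$. If $\gamma_j$ is final, it is won with probability $e^{-\beta}\Phi_j$. If not, step $j+1$ starts with the $a$-th successor of $\gamma_j$ with probability $\rho e^{-a}\Phi_j$, for $a=1,2,\dots$ With the remaining probability the round is void.

Let $W(g)$ and $L(g)$ be the probabilities of winning and losing a round. The *value* of the game is $\sup_g W(g)/(W(g)+L(g))$, where $0/0=0$.

**Proposition 1.** *For every stopping game with memory $k$, one can construct a DTA $\mathcal A$ with $2(k+1)$ clocks such that $\mathrm{val}^{\max}(\mathcal P,\mathcal A)$ is the value of the game.*

*Proof (sketch).* Each $p_j$ is stored in two clocks. Monomials are realized by disjoint windows, and void rounds are repeated. A scheduler sees much more than a rule, since it knows the time of every tick. We average it over all paths with the same history. The resulting rule has the same probability of winning and the same probability of losing.

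Next we solve stopping games. Suppose that going on yields a gain $Xp^\lambda$ at a risk $p^d$, where $p$ is the current sample and $X\le1$ depends on earlier samples. For $\lambda\ge d$ there is nothing to gain. For $\lambda<d$, the optimal net gain
$$\int_0^\rho (Xp^\lambda-p^d)^+\,dp$$
equals $X^{(d+1)/(d-\lambda)}$ up to constant factors. Monomials therefore stay monomials under backward induction. In homogeneous coordinates, their exponents evolve linearly.

**Definition 5 (Positive path).** For a complete label path $\gamma_1\dots\gamma_n$, define $P_n=1$ and
$$(d+1)\,P_{j-1}=d\,P_j-\sum_{i=j}^{n}N_{j,i}\,P_i\qquad(j=n,\dots,1).\tag{1}$$
The path is *positive* if $P_0,\dots,P_n$ are all positive.

*Example 2.* Take two steps in which the only non-zero exponent is $N_{1,2}=N$. In step 2, the player should go on roughly when $p_2^d<p_1^N$. This gains about $p_1^{N(d+1)/d}$. The gain outweighs the risk $p_1^d$ of step 1 for small $p_1$ iff $N<d^2/(d+1)$. By (1), this is the condition $P_0>0$.

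**Proposition 2.** *A stopping game has value 1 if some complete label path is positive. Otherwise its value is at most $2e^{-\beta}$.*

The gap does not depend on the length of the paths or on how close $P_0$ is to zero. It remains to show that (1) can compute.

**Proposition 3.** *Given a PCP instance and $\beta\ge 1$, one can construct a stopping game with memory 24 and parameter $\beta$ that has a positive complete label path iff the instance has a solution.*

*Proof (sketch).* After rescaling, (1) can express $Q_{j-1}$ as $2Q_j$ minus any non-negative rational combination of nearby later terms. We store a vector $z$ by the terms $1$ and $1\pm z_i$. Every small linear form in $z$, shifted by 1, is a non-negative combination of these. So the recurrence can multiply $z$ by arbitrary small matrices while all terms stay positive. Only the last computed term tests a sign.

*Proof of Theorem 1.* Choose $\beta\ge1$ with $2^{1-\beta}\le\varepsilon$ and apply Propositions 3, 2 and 1. ∎

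*Remark 1.* The product of $\mathcal P$ and a DTA is a timed automaton in which a player picks one of two edges after each exponential delay. So Theorem 1 holds for the decision stochastic timed automata of [9]. It also holds for CTMDPs in which an action is chosen on entering a state and the DTA reads states, and hence for the games of [6]. To see this, let the next state record the chosen action. The DTA then learns each action one tick late, which is early enough for the construction in App. A.1.

### 4.2 Minimal Acceptance Probabilities

**Theorem 2.** *For every MA and DTA, $\mathrm{val}^{\min}$ can be approximated. Moreover, $\mathrm{val}^{\max}$ is the supremum of a sequence of rationals that is computable from the input.*

Let $C$ be the largest constant of the DTA and $\Lambda$ the largest rate of the MA. An *$n$-step event* is a set of paths in which membership depends only on two things: the states and actions of the first $n$ transitions, and how the sums of consecutive sojourn times among them compare with $0,\dots,C$. Acceptance within $n$ transitions is such an event. Digitization handles these events for all schedulers at once.

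**Lemma 1.** *For every $n$-step event $E$, the numbers $\sup_\sigma\Pr_\sigma(E)$ and $\inf_\sigma\Pr_\sigma(E)$ can be approximated. They are approached by deterministic schedulers that see only rounded sojourn times.*

*Proof of Theorem 2 (sketch).* Acceptance within $n$ transitions gives lower bounds that converge to the respective value. For the minimum we also obtain upper bounds. A sojourn time above $C$ makes all clock values irrelevant, and this happens infinitely often. There are essentially finitely many such configurations. From each, acceptance can either be avoided almost surely or has probability bounded away from zero. The region graph tells which case applies.

Suppose a DTA also has absorbing rejecting locations, and every scheduler almost surely leads to acceptance or rejection. Then the maximum is one minus the minimal rejection probability, so it can be approximated. The option to restart forever is thus essential for Theorem 1.

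### 4.3 Thresholds and Schedulers

PCP is complete for the recursively enumerable sets. Theorems 1 and 2 therefore determine the degree of the threshold problem.

**Corollary 1.** *For every rational $0<\theta<1$, deciding $\mathrm{val}^{\max}>\theta$ is $\Sigma^0_1$-complete.*

A *finite-state scheduler* for $\mathcal P$ is a DTA, with rational constants allowed, in which each location has a guard that says when to play *go*. Schedulers given by timed automata are also the ones synthesized in [6] for almost-sure acceptance.

**Corollary 2.** *Fix $0<\eta<1$. For every DTA $\mathcal A$, some finite-state scheduler for $\mathcal P$ has acceptance probability at least $\mathrm{val}^{\max}(\mathcal P,\mathcal A)-\eta$. No algorithm computes such a scheduler from $\mathcal A$.*

## 5 Conclusion

For MAs and multi-clock DTAs, the minimal acceptance probability can be approximated and the maximal one cannot. The negative result needs neither a second player nor hidden information nor deterministic delays. We have not tried to minimize the number of clocks, and the cases of 2 to 49 clocks remain open. We also give no complexity bound for the algorithm of Theorem 2.

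## A Proofs for Maximal Acceptance Probabilities

### A.1 Proof of Proposition 1

*The automaton.* Let $m\ge1$ bound the number of successors of a label, and put
$$R=d+(k+1)\max_{i,\gamma}N_i(\gamma),\qquad G=k(m+1)+2,\qquad H=RG+1 .$$
The clocks are $x_j,y_j$, with indices taken modulo $k+1$. A location stores $j$ modulo $k+1$, the last $\min(j,k+1)$ labels of the current round, the current phase, one action and $R$ bits. There are two further absorbing locations, *accept* and *reject*.

Step $j$ is *opened* at a time $T_j$ by resetting $x_j$. Time 0 opens step 1 of the first round. To *restart* means that the current tick opens step 1 of a new round. A step has three phases.

1. **Sampling.** Let the next tick occur at $T_j+t_j$. If $x_j\ge1$, restart. Otherwise reset $y_j$ and store the action. Put $p_j=1-e^{-t_j}$. Actions at all other ticks are ignored.

2. **Testing.** Form a list of at most $R$ tests. It consists of $d$ *risk tests* on index $j$, followed by $N_{h,j}$ *gain tests* on index $h$ for each $h$ with $\max(1,j-k)\le h\le j$. If the $r$-th test is on index $h$, its constant is $c=(j-h)H+rG$. The test is *hit* if some tick satisfies $x_h>c\wedge y_h<c$. The DTA records which tests are hit.

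3. **Closing.** At the first tick with $x_j\ge H$, let $a=\lfloor x_j-H\rfloor$. If the stored action is *quit*, restart. Otherwise:
   - if $a=0$ and all risk tests were hit, reject;
   - if $\gamma_j$ is final, $a\ge\beta$ and all gain tests were hit, accept;
   - if $a\ge1$, $\gamma_j$ has an $a$-th successor and all gain tests were hit, open step $j+1$ with that label;
   - in all other cases, restart.

Only finitely many cases for $a$ are distinguished, so guards suffice. The clocks of index $h$ are used in steps $h,\dots,h+k$ and are not reused before step $h+k+1$.

*One step.* By memorylessness, $t_j$ is exponential with rate 1 given the past. So $p_j$ is uniform on $(0,1)$, and $t_j<1$ iff $p_j<\rho$.

Within a round, $H\le T_{h+1}-T_h\le H+m+1$. For $j-k\le h\le j$ it follows that
$$T_j-k(m+1)\;\le\; T_h+(j-h)H\;\le\; T_j .$$
The $r$-th test is hit iff the window $(T_h+c,\;T_h+c+t_h)$ contains a tick. As $t_h<1$, this window is contained in
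$$\big(T_j+(r-1)G+2,\;\;T_j+rG+1\big).$$
These intervals are pairwise disjoint. They lie after the sampling tick and before $T_j+H$.

The windows are determined by the path up to the sampling tick. Given this path and the chosen action, the later ticks form a Poisson process of rate 1. Hence the tests are hit independently, and a test on index $h$ is hit with probability $1-e^{-t_h}=p_h$. Independently of the tests, the closing tick yields the number $a$ with probability $\rho e^{-a}$, and it yields $a\ge\beta$ with probability $e^{-\beta}$. We conclude:

> (∗) Given the entire path up to the sampling tick and the action *go*, the outcome of the step is distributed as in item 3 of a step of the game. In particular, its distribution depends only on the history $(\gamma_1\dots\gamma_j;p_1\dots p_j)$.

*From schedulers to rules.* Fix a scheduler $\sigma$ and a round number $\iota$. Suppose round $\iota$ starts with probability $r_\iota>0$, and condition on its start. Let $\mu_j$ be the sub-probability law of the history at the sampling tick of step $j$, restricted to $t_j<1$. Following [10], define $g_\iota(\mathfrak h)$ as the conditional probability that $\sigma$ plays *go* at this tick, given that the tick is reached with history $\mathfrak h$. We take a measurable version.

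We claim that $\mu_j$ is also the law of the $j$-th history in the game under $g_\iota$. For $j=1$ this follows from the law of $p_1$. Suppose it holds for $j$. By the definition of $g_\iota$, the probability of reaching a history in a set $U$ and playing *go* is $\int_U g_\iota\,d\mu_j$, as in the game. By (∗), the outcomes of step $j$ then have the same joint law with the history as in the game. Since $p_{j+1}$ is independent of the past, the claim holds for $j+1$.

Summing over $j$, the DTA accepts in round $\iota$ with probability $r_\iota W(g_\iota)$ and rejects in it with probability $r_\iota L(g_\iota)$. If $V$ is the value of the game, then
$$\Pr\nolimits_\sigma(\mathit{Acc})=\sum_\iota r_\iota W(g_\iota)\le V\sum_\iota r_\iota\big(W(g_\iota)+L(g_\iota)\big)\le V .$$

*From rules to schedulers.* Let a scheduler apply the rule $g$ in every round. Each step ends the round with probability at least $1-\rho$, so rounds end almost surely. They are independent and identically distributed. Hence the acceptance probability is $W(g)/(W(g)+L(g))$. ∎

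### A.2 Proof of Proposition 2

Fix a rule $g$ and a label path $\pi=\gamma_1\dots\gamma_j$. Write $g_i=g(\gamma_1\dots\gamma_i;p_1\dots p_i)$, and define the integrals over $(0,\rho)^j$
$$A_\pi=\int\prod_{i\le j}g_i\Phi_i\,dp,\qquad B_\pi=\int g_j\,p_j^d\prod_{i<j}g_i\Phi_i\,dp .$$
Let $q(\pi)=\prod_{i<j}\rho e^{-a_i}$, where $\gamma_{i+1}$ is the $a_i$-th successor of $\gamma_i$. By the definition of a round,
$$W(g)=e^{-\beta}\sum_{\pi\text{ complete}}q(\pi)A_\pi,\qquad L(g)=\rho\sum_{\pi}q(\pi)B_\pi .\tag{2}$$
We write $\pi'\preceq\pi$ if $\pi'$ is a non-empty prefix of $\pi$, possibly $\pi$ itself.

**Lemma 2.** *Let $\pi$ be a complete label path.*

*(a) If $\pi$ is not positive, then every rule satisfies $A_\pi\le\sum_{\pi'\preceq\pi}B_{\pi'}$.*

*(b) If $\pi$ is positive, then for every $K\ge1$ some rule satisfies $A_\pi>K\sum_{\pi'\preceq\pi}B_{\pi'}$ and is zero on all label paths that are not prefixes of $\pi$.*

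*Proof.* Let $\pi$ have length $n$. For a rule and $K\ge1$, define $F_n=1$ and
$$F_{j-1}(p_1,\dots,p_{j-1})=\int_0^\rho g_j\cdot\big(\Phi_jF_j-Kp_j^d\big)\,dp_j .\tag{3}$$
Unfolding (3) gives $F_0=A_\pi-K\sum_{\pi'\preceq\pi}B_{\pi'}$.

Whenever $P_j,\dots,P_n>0$, define the monomial
$$Y_j=\prod_{h\le j}p_h^{\;\sum_{i>j}N_{h,i}P_i/P_j}.$$
Thus $Y_n=1$, and $Y_0=1$ if it is defined. For $j\ge1$ we have $\Phi_jY_j=Xp_j^{\lambda}$, where
$$\lambda=\sum_{i\ge j}N_{j,i}\frac{P_i}{P_j}\ge0,\qquad X=\prod_{h<j}p_h^{\;\sum_{i\ge j}N_{h,i}P_i/P_j}\in(0,1].$$
Equation (1) says that $d-\lambda=(d+1)P_{j-1}/P_j$. So $P_{j-1}>0$ iff $\lambda<d$, and in that case
$$X^{1+\frac{\lambda+1}{d-\lambda}}=X^{\frac{d+1}{d-\lambda}}=X^{P_j/P_{j-1}}=Y_{j-1}.\tag{4}$$

(a) Let $K=1$. We show by downward induction that $F_j\le Y_j$ as long as $P_j,\dots,P_n>0$. This holds for $j=n$. If it holds for $j$, then (3) gives
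$$F_{j-1}\le\int_0^\rho(Xp^\lambda-p^d)^+\,dp .\tag{5}$$
Suppose $P_{j-1}>0$. The integrand is at most $Xp^\lambda$ and vanishes for $p\ge X^{1/(d-\lambda)}$. So the integral is at most $X^{1+(\lambda+1)/(d-\lambda)}$, which is $Y_{j-1}$ by (4).

As $\pi$ is not positive, the induction reaches a $j$ with $P_{j-1}\le0$. Then $\lambda\ge d$, the integrand in (5) vanishes, and $F_{j-1}\le0$. By (3), all functions with smaller index are non-positive too. Hence $F_0\le0$.

(b) We choose $g_n,\dots,g_1$ in turn such that $F_j\ge\kappa_jY_j$ for constants $\kappa_j>0$, starting with $\kappa_n=1$. Given $\kappa_j$, pick $\theta\in(0,\rho]$ with $K\theta^{d-\lambda}\le\kappa_j/2$. Let $g_j=1$ if $p_j<\theta X^{1/(d-\lambda)}$, and $g_j=0$ otherwise. Where $g_j=1$, we have $Kp_j^d\le\frac{\kappa_j}{2}Xp_j^\lambda$. By (3) and (4),
$$F_{j-1}\ge\frac{\kappa_j}{2}\,X\int_0^{\theta X^{1/(d-\lambda)}}p^\lambda\,dp=\frac{\kappa_j\,\theta^{\lambda+1}}{2(\lambda+1)}\;Y_{j-1}.$$
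This defines $\kappa_{j-1}$. In the end $F_0\ge\kappa_0>0$. On all other label paths, set the rule to zero. ∎

We now prove the proposition. Suppose $\pi$ is positive, and take the rule from Lemma 2(b). By (2), $W(g)=e^{-\beta}q(\pi)A_\pi>0$ and $L(g)<A_\pi/K$. So $L(g)/W(g)$ tends to 0 as $K$ grows, and the value is 1.

Suppose no complete path is positive. No complete path is a proper prefix of another, and $\sum_{a\ge1}\rho e^{-a}\le1$. Hence the weights $q(\pi)$ of the complete extensions of any $\pi'$ sum to at most $q(\pi')$. By (2) and Lemma 2(a), every rule satisfies
$$W(g)\le e^{-\beta}\sum_{\pi\text{ complete}}q(\pi)\sum_{\pi'\preceq\pi}B_{\pi'}\le e^{-\beta}\sum_{\pi'}q(\pi')B_{\pi'}=\frac{e^{-\beta}}{\rho}L(g).$$
As $\rho>1/2$, the value is at most $2e^{-\beta}$. ∎

### A.3 Proof of Proposition 3

*From PCP to matrices.* Let the instance consist of pairs $(U_b,V_b)$ of words over the digits $\{1,2\}$, indexed by letters $b$ from a finite alphabet. Reading such words as numbers in base 3 is injective. Appending $U_b$ and $V_b$ to two words acts on their values $(x,y)$ by an affine map with integer coefficients. It therefore acts on the vector $(1,x,y,x^2,xy,y^2)$ by an integer $6\times6$ matrix $M_b$.

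Let $v=(1,0,0,0,0,0)$, and let $u$ be the coefficient vector of $1-(x-y)^2$. The instance has a solution iff
$$u\cdot M_{b_1}\cdots M_{b_l}v>0\quad\text{for some } l\ge1\text{ and letters } b_1,\dots,b_l.\tag{6}$$
Positive scalings do not affect (6). So we may assume that $\|u\|_1\le1$, that $\|v\|_\infty\le1/3$, and that each row of each $M_b$ has 1-norm at most $1/3$.

*Labels.* Besides the start label, there are labels $(b,s)$, where $b$ is a letter or the symbol $\#$, and $1\le s\le13$. Their successors are:

- for the start label, all $(b,1)$ with $b\ne\#$;
- for $(b,s)$ with $s<13$, only $(b,s+1)$;
- for $(b,13)$ with $b\neq\#$, all $(b',1)$, including $(\#,1)$.

The label $(\#,13)$ is final. Complete label paths correspond to non-empty words $b_1\dots b_l$. With $b_{l+1}=\#$, such a path has length $n=13(l+1)+1$, and step $13h+1+s$ has label $(b_{h+1},s)$.

*The intended solution.* Put $z^{(l)}=v$ and $z^{(h-1)}=M_{b_h}z^{(h)}$. All these vectors have entries in $[-1/3,1/3]$. Define $Q_0=u\cdot z^{(0)}$ and $Q_n=1$. For $0\le h\le l$, define *block $h$* by
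$$(Q_{13h+1},\dots,Q_{13h+13})=\big(1,\;1+z^{(h)}_1,\;1-z^{(h)}_1,\;\dots,\;1+z^{(h)}_6,\;1-z^{(h)}_6\big).$$
Then $Q_1,\dots,Q_n\in[2/3,4/3]$. So all $Q_j$ are positive iff the word satisfies the inequality in (6).

We claim that there are computable rationals $\alpha_i(\gamma)\ge0$, for $0\le i\le24$, such that along every complete label path
$$2Q_j-Q_{j-1}=\sum_{i=0}^{\min(24,\,n-j)}\alpha_i(\gamma_j)\,Q_{j+i}\qquad(1\le j\le n).\tag{7}$$
For any vector $\xi$ with $\|\xi\|_1\le1$,
$$1+\xi\cdot z=(1-\|\xi\|_1)\cdot1+\sum_{r=1}^6|\xi_r|\,\big(1+\operatorname{sgn}(\xi_r)\,z_r\big).\tag{8}$$
The right side is a non-negative combination of the entries of the block that stores $z$, and its coefficients depend only on $\xi$. We distinguish three cases.

*Case $j=1$.* Here $2Q_1-Q_0=1+(1-u\cdot z^{(0)})$. By (8), this is a fixed non-negative combination of $Q_1,\dots,Q_{13}$.

*Case $\gamma_j=(b,s)$ with $b\neq\#$.* Here $Q_{j-1}$ is the $s$-th entry of a block $h<l$, and $b=b_{h+1}$. The term $Q_j$ is the next entry of that block or the leading 1 of block $h+1$. So
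$$Q_{j-1}=1+\psi\cdot z^{(h+1)},\qquad Q_j=1+\varphi\cdot z^{(h+1)},$$
where each of $\psi,\varphi$ is zero or, up to sign, a row of $M_b$. Both are determined by $(b,s)$. As $\|2\varphi-\psi\|_1\le1$, identity (8) expresses $2Q_j-Q_{j-1}$ through block $h+1$. The indices of that block lie between $j$ and $j+24$, at offsets from $j$ that depend only on $s$.

*Case $\gamma_j=(\#,s)$.* Here $Q_{j-1}$ and $Q_j$ are constants in $[2/3,4/3]$ that depend only on $s$. So $2Q_j-Q_{j-1}$ is a non-negative constant multiple of $Q_n=1$, and $n-j=13-s$.

This proves (7).

*The exponents.* Choose an even integer $D\ge2$ such that all numbers $D\,4^{-i-1}\alpha_i(\gamma)$ are integers. Put $k=24$, $d=D-1$ and
$$N_0(\gamma)=\frac D2-1+\frac D4\,\alpha_0(\gamma),\qquad N_i(\gamma)=D\,4^{-i-1}\alpha_i(\gamma)\quad(1\le i\le24).$$
These are natural numbers. Let $P_j=4^{j-n}Q_j$. Then $P_n=1$, and (7) gives
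$$D\,P_{j-1}=\frac D2P_j-\sum_iD\,4^{-i-1}\alpha_i(\gamma_j)\,P_{j+i}=d\,P_j-\sum_iN_i(\gamma_j)\,P_{j+i}.$$
This is (1). So a complete label path is positive iff its word satisfies the inequality in (6). ∎

## B Proofs for Minimal Acceptance Probabilities and Schedulers

### B.1 Proof of Lemma 1

Let $1/\delta$ be a positive integer. Round each sojourn time $t$ to $\min(\delta\lfloor t/\delta\rfloor,\,C+1)$. The rounded paths with at most $n$ transitions form a finite tree-shaped Markov decision process (MDP). In a state of rate $\lambda$, the rounded time $i\delta<C+1$ has probability $e^{-\lambda i\delta}(1-e^{-\lambda\delta})$, and the rounded time $C+1$ has probability $e^{-\lambda(C+1)}$.

For a scheduler $\sigma$ of the MA, let $\bar\sigma$ choose each action with its conditional probability under $\sigma$, given the rounded path. Given the exact path and the action, the law of the next rounded transition depends only on the current state and that action. By induction on the length, $\sigma$ and $\bar\sigma$ induce the same law on rounded paths. Conversely, every scheduler of the MDP can be run on the MA and induces the same law there.

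Let $E_\delta$ be the set of paths whose rounding satisfies the condition defining $E$. Consider a non-empty sum of consecutive sojourn times. If one summand is at least $C+1$, the sum exceeds $C$ both before and after rounding. Otherwise, rounding lowers it by at most $n\delta$. So a path lies in exactly one of $E$ and $E_\delta$ only if some such sum lies in $[c,c+n\delta]$ for some $c\in\{0,\dots,C\}$.

There are at most $n^2$ such sums. Given the past, the last summand has density at most $\Lambda$. Hence every scheduler satisfies
$$\big|\Pr\nolimits_\sigma(E)-\Pr\nolimits_\sigma(E_\delta)\big|\le n^3(C+1)\Lambda\delta .$$
The optimal probabilities of $E_\delta$ in the finite MDP are attained by deterministic schedulers. Backward induction approximates them, because all transition probabilities are computable reals. Taking $\delta$ small proves the lemma. ∎

### B.2 Proof of Theorem 2

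Let $\mathit{Acc}_n$ be the event of acceptance within $n$ transitions. Then $\mathrm{val}^{\max}=\sup_n\sup_\sigma\Pr_\sigma(\mathit{Acc}_n)$. Approximating the inner suprema from below by Lemma 1, with errors tending to zero, proves the claim on the maximum.

*Lower bounds for the minimum.* A *configuration* consists of a state, a location and a clock valuation. Let $f_n$ map each configuration to the minimal probability of acceptance within $n$ transitions. These measurable functions are given by Bellman iteration, and they increase to a limit $f$.

By monotone convergence and since action sets are finite, $f$ satisfies the Bellman equation. Let $\sigma^*$ always choose an action that minimizes the expected next value of $f$. Under $\sigma^*$, the values of $f$ form a non-negative martingale that equals 1 after acceptance. So $\sigma^*$ accepts with probability at most $f$. Every scheduler accepts with probability at least $f_n$ for all $n$. Hence $f$ is the minimal acceptance probability from each configuration, and $\sigma^*$ attains it. In particular, $\ell_n=\inf_\sigma\Pr_\sigma(\mathit{Acc}_n)$ increases to $\mathrm{val}^{\min}$.

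*The zeros of $f$.* We use the finite partition of clock valuations into regions [2]. Valuations in the same region satisfy the same guards, stay equivalent under resets, and pass through the same sequence of regions as time elapses. A region in this sequence is occupied for a positive duration iff no clock in it has an integer value at most $C$.

By induction, $\{f_n>0\}$ is a computable union of regions for each state and location. Indeed, a non-accepting configuration has $f_{n+1}>0$ exactly in the following cases:

- its state is probabilistic, and every action has a possible successor configuration with $f_n>0$;
- its state is Markovian, and $f_n>0$ holds for some successor state and some region that is occupied for a positive duration.

These sets increase and stabilize. So $\{f>0\}=\bigcup_n\{f_n>0\}$ is computable.

*Upper bounds for the minimum.* Call a configuration *fresh* if all clocks exceed $C$. On fresh configurations, $f$ depends only on the state and the location. Call a fresh configuration *dead* if $f=0$ there. There is thus a $\kappa>0$ with $f\ge\kappa$ on all other fresh configurations.

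Let $Z_n$ be the $n$-step event of reaching a dead configuration within $n$ transitions, and put $u_n=1-\sup_\sigma\Pr_\sigma(Z_n)$. A scheduler can switch to $\sigma^*$ on reaching a dead configuration. Since accepting locations are absorbing, this shows $\mathrm{val}^{\min}\le u_n$.

Under $\sigma^*$, almost surely infinitely many Markovian transitions are taken. Given the past, each lasts longer than $C$ with probability at least $e^{-\Lambda C}$. So fresh configurations are visited infinitely often almost surely. On a path that never visits a dead one, the conditional probability of acceptance is therefore at least $\kappa$ infinitely often. By Lévy's zero-one law, almost every such path is accepted. Hence $\lim_n\Pr_{\sigma^*}(Z_n)\ge1-\mathrm{val}^{\min}$, and $u_n$ decreases to $\mathrm{val}^{\min}$.

Both $\ell_n$ and $u_n$ can be approximated by Lemma 1. Increasing $n$ until they are certified to be close enough yields the algorithm. ∎

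### B.3 Proof of Corollary 2

Choose $n$ such that $\sup_\sigma\Pr_\sigma(\mathit{Acc}_n)$ is within $\eta/2$ of $\mathrm{val}^{\max}$. Lemma 1 provides a deterministic scheduler that loses at most a further $\eta/2$ and depends only on the first $n$ rounded transitions. It is a finite-state scheduler with one clock, which is reset at every tick. This proves existence.

Next, the acceptance probability of any finite-state scheduler $\mathcal B$ can be approximated. Let $\mathcal A'$ run $\mathcal A$ and $\mathcal B$ in parallel. It accepts when $\mathcal A$ accepts or when an action differs from the one that $\mathcal B$ prescribes. For fixed tick times, any scheduler either deviates from $\mathcal B$ or produces the same actions. Hence $\mathrm{val}^{\min}(\mathcal P,\mathcal A')$ is the probability that $\mathcal A$ accepts under $\mathcal B$. After rescaling time so that all constants are integers, Theorem 2 applies.

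Suppose an algorithm computed the required schedulers. Apply it to the DTA of Theorem 1 with $\varepsilon<1-\eta$. The resulting scheduler has acceptance probability at least $1-\eta$ if the PCP instance has a solution, and at most $\varepsilon$ otherwise. Approximating this probability would decide PCP, a contradiction. ∎
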